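# A short proof of Kozlowski's multidimensional Natte series theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlowski proved that the Taylor coefficients of the effective form factor series for the reduced density matrix of the one-dimensional Bose gas have a thermodynamic limit, given by a truncated multidimensional Natte series. We reprove this using a residue identity, polynomial approximation and Taylor's formula. We show that any sufficiently regular expansion of the free-fermion Fredholm minor in exponentials transfers term by term to the interacting model.

## 1. Previous work and what is new

The result in question is Theorem 4.1 of [K]; section numbers refer to the arXiv version. It is stated in terms of the integrands of the Natte series of a free-fermion Fredholm minor, constructed in [K2]. Its content is the passage from this free series to the interacting one, including the existence of the thermodynamic limit.

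The proof in [K] occupies §§4.3–4.6 and most of four appendices. It uses functional translation operators on discretised contours, an operator ordering, multidimensional Lagrange series, a non-linear integral equation and four nested auxiliary limits. The method grew out of [KKMST]. It appears in formal form in [KT], is reviewed in [K3], and is still the method referred to in the 2026 paper [GKM]. I know of no other proof.

The present proof needs none of that machinery. It has three steps.

1. With the shift function frozen, one residue identity sums the series against an *arbitrary* holomorphic test function. The thermodynamic limit is then a Riemann sum (§4).
2. An expansion of the free minor says that two measures agree on exponentials. They therefore agree on the interaction factor (§5).
3. Taylor's formula unfreezes the shift function (§6).

The outcome is a general transfer theorem, Theorem 1, whose proof uses no result of [K] or [K2]. Inserting the free Natte series, as [K] also does, gives Theorem 4.1 of [K], which is Corollary 2 below. Two indices printed in [K] need correcting; see §2.4. The conjectures by which [K] passes from Taylor coefficients to the full correlator are not part of the theorem and are not addressed.

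From [K] I take the twist parameter $\beta$, the contour form of the interaction factor, and the use of the free minor as a generating function. Step 1 extends the free-fermion summation of Korepin and Slavnov [KS].

## 2. Definitions and statements

Fix $c,h_0,x,t>0$. Let $\theta(\lambda)=i\ln\frac{ic+\lambda}{ic-\lambda}$ and $K=\theta'$. The functions $Z$, $\phi(\cdot,\mu)$ and $\varepsilon$ solve
$$f(\lambda)-\frac1{2\pi}\int_{-q}^qK(\lambda-\omega)f(\omega)\,d\omega=1,\qquad \frac{\theta(\lambda-\mu)}{2\pi},\qquad \lambda^2-h_0,$$
respectively, where $q$ is fixed by $\varepsilon(\pm q)=0$. Put
$$p(\lambda)=\int_0^\lambda Z,\qquad \xi=\frac{p+p(q)}{2\pi},\qquad u=p-\frac tx\varepsilon,\qquad b(s)=\frac1{e^{2\pi is}-1}.$$

Let $U=\{|\Im z|<2\delta\}$ and $U'=\{|\Im z|\le\delta\}$, with $\delta<c/8$ small. The integral equations show that, on $U$, the functions $Z$ and $\phi$ are bounded and holomorphic, $\inf\Re Z>0$, and $xu'(y)=-2ty+O(1)$. Since $u$ is real on $\mathbb R$,
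$$|e^{ixu(y)}|=\exp\big(2t\,\Re y\,\Im y+O(|\Im y|)\big).\tag{1}$$
We write $H^\infty$ for bounded holomorphic functions and $\|\cdot\|$ for the supremum norm on $U$.

For a complex measure $\varpi$ with compact support in $U$, set
$$\operatorname{Det}(\varpi)=\sum_{n\ge0}\frac1{n!}\int\det_{n}[K(\omega_j-\omega_k)]\,d\varpi^{\otimes n}.$$
By Hadamard's inequality this converges uniformly over measures of bounded total variation. It depends only on the integrals of holomorphic functions against $\varpi$, and it is affine in the mass of each atom. For $\varpi=\sum a_k\delta_{\omega_k}$ it equals $\det[\delta_{jk}+a_jK(\omega_j-\omega_k)]$.

The number $\Xi_\infty=\det_{[-q,q]}(I-K/2\pi)$ is non-zero, because $K>0$ and $\int_{\mathbb R}K=2\pi$.

### 2.1 The interaction factor

A *charge* is a functional
$$\langle\tau,g\rangle=\sum_j\epsilon_jg(z_j)+\int_{-q}^qg'\,d\mathfrak n,$$
with finitely many points $z_j\in U$, signs $\epsilon_j=\pm1$, and a complex measure $\mathfrak n$. It is a *point charge* if $\mathfrak n=0$. We put $|\tau|=\max|z_j|$ and define
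$$\langle\eta_\nu,g\rangle=\int_{-q}^q\nu g'.$$

Let $\gamma\in\mathbb C$, and let $\nu$ be holomorphic with $0<|\nu|<\frac12$ on a simply connected domain. Let $\Gamma$ be a cycle in that domain winding once around $[-q,q]$ and the negative points of $\tau$. With $v(z)=1+z^2/c^2$, define
$$W=\exp\Big(-\tfrac12\big\langle\tau\otimes\tau,\ln v(z-z')\big\rangle\Big),\qquad R_\pm(\omega)=\exp\Big\langle\tau,\ln\frac{\omega-z}{\omega-z\pm ic}\Big\rangle,$$
$$\Delta_\pm=\operatorname{Det}\Big(\mp\frac{\gamma}{2\pi}\,b(\mp\nu(\omega))R_\pm(\omega)\,d\omega\big|_\Gamma\Big),\qquad S(\tau)=W\Delta_+\Delta_-.\tag{2}$$
The function $R_\pm$ does not depend on the branch of the logarithm. It is holomorphic off $[-q,q]$ and the negative points, so the choice of $\Gamma$ does not matter.

For $\tau=\sum\delta_{y_a}-\sum\delta_{\lambda_k}$ with distinct $\lambda_k$, the definitions and the residue theorem give
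$$W=\frac{\prod_{a,k}v(y_a-\lambda_k)}{\prod_{a<a'}v(y_a-y_{a'})\prod_{j<k}v(\lambda_j-\lambda_k)},\qquad 
\Delta_\pm=\operatorname{Det}\Big(\mp i\gamma\sum_kb(\mp\nu(\lambda_k))\,(\operatorname{Res}_{\lambda_k}R_\pm)\,\delta_{\lambda_k}\Big).\tag{3}$$
These expressions also make sense when $\nu$ has zeros away from the $\lambda_k$.

### 2.2 The effective form factor series

Let $N,L\to\infty$ with $N/L\to p(q)/\pi$, and let $w_L\sim L^{5/4}$. Put $\mu_a=\xi^{-1}(a/L)$. A *state* is a set $Y=\{y_0,\dots,y_N\}\subset\{\mu_a:|a|<w_L\}$. Its excitation charge and the associated shift function are
$$\sigma_Y=\delta_q+\sum_{y\in Y}\delta_y-\sum_{a=1}^{N+1}\delta_{\mu_a},\qquad F_\sigma(\lambda)=-\tfrac12Z(\lambda)-\langle\sigma,\phi(\lambda,\cdot)\rangle.$$

Given $\nu$, define $\lambda_1,\dots,\lambda_N$ by $L\xi(\lambda_k)+\nu(\lambda_k)=k$. Put $\varphi_0=1$ and $\varphi_k(y)=1/(y-\lambda_k)$. For $n+1$ points $y_a$ and $n$ points $\lambda_k$, the Cauchy determinant is
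$$\Pi(y;\lambda)=\det_{0\le a,k\le n}[\varphi_k(y_a)]=\pm\frac{\prod_{a<a'}(y_a-y_{a'})\prod_{j<k}(\lambda_j-\lambda_k)}{\prod_{a,k}(y_a-\lambda_k)}.$$

Let $d_k=Lp'(\lambda_k)+2\pi\nu'(\lambda_k)$ and $\kappa_k=4\sin^2(\pi\nu(\lambda_k))/d_k$. With $\tau_Y=\sum_{y\in Y}\delta_y-\sum_k\delta_{\lambda_k}$ and $S$ given by (3), set
$$\widehat D=\frac{\Pi(Y;\lambda)^2\prod_k\kappa_k}{\prod_{y\in Y}Lp'(y)},\qquad \widehat G=\frac{S(\tau_Y)}{\Xi(Y)\,\Xi_\lambda},$$
$$\Xi(Y)=\operatorname{Det}\Big(-\sum_{y\in Y}\frac{\delta_y}{Lp'(y)}\Big),\qquad \Xi_\lambda=\operatorname{Det}\Big(-\sum_k\frac{\delta_{\lambda_k}}{d_k}\Big).$$
These are the discrete and smooth parts of [K, §4.1]. The prefactors written there result from splitting $\tau_Y$ in $W$ into the particles and holes, $\sum_{k\le N}(\delta_{\mu_k}-\delta_{\lambda_k})$, and $\delta_{\mu_{N+1}}$.

The object of study is
$$\rho_L^{(m)}(\beta)=e^{-ixu(q)}\,\partial_\gamma^m\Big|_{\gamma=0}\sum_Ye^{ix\langle\sigma_Y,u\rangle}\,\widehat D\,\widehat G\,\Big|_{\nu=\gamma(F_{\sigma_Y}+i\beta Z)}.$$
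At $\beta=0$ this is $\rho^{(m)}_{N;\mathrm{eff}}(x,t)$ of [K].

For a point charge $\sigma$ we also define
$$\mathcal G(\sigma;\gamma,\nu)=\Xi_\infty^{-2}\,S(\sigma+\eta_\nu).$$
Take $\sigma=\delta_q+\sum_{a=1}^n(\delta_{\mu_{p_a}}-\delta_{\mu_{h_a}})$ and $\nu=\gamma(F_\sigma+i\beta Z)$. Then $\mathcal G$ is the function $\mathcal G^{(\beta)}_{n;\gamma}$ of [K, §A.1], as one sees by expanding (2) with $\langle\eta_\nu,\ln(\omega-\cdot)\rangle=\int_{-q}^q\frac{\nu(\mu)\,d\mu}{\mu-\omega}$.

### 2.3 The free minor and the transfer theorem

Let $\Gamma_0$ be the counterclockwise loop at distance $\delta/2$ from $[-q,q]$. Let $\mathcal C_E$ be the broken line through $-\infty+i\delta$, $q+\delta+i\delta$, $q+\delta-i\delta$, $+\infty-i\delta$. For $E=e^{ixu+g}$ put
$$\mathcal O(\lambda)=i\int_{\mathcal C_E}\frac{E(y)\,dy}{2\pi(y-\lambda)}+b(-\nu(\lambda))E(\lambda),$$
$$V_\alpha(\lambda,\mu)=\frac{2\sin\pi\nu(\lambda)\sin\pi\nu(\mu)}{\pi E(\lambda)^{1/2}E(\mu)^{1/2}}\Big(\frac{\mathcal O(\lambda)-\mathcal O(\mu)}{i(\lambda-\mu)}+\alpha\,\mathcal O(\lambda)\mathcal O(\mu)\Big).$$
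The free minor of [K, §B.3] is
$$X[\nu,g]=\Big(\int_{\mathcal C_E}\frac{E\,dy}{2\pi}+\partial_\alpha\Big)\det\nolimits_{[-q,q]}(I+V_\alpha)\Big|_{\alpha=0}.$$

An *expansion of order $m$* is a measurable family $(\sigma_z,h_z)$ indexed by a measure space $(\mathcal Z,dz)$. Each $\sigma_z$ is a point charge of total charge $1$, with a bounded number of points, all in $U'$. Each $h_z[\nu]$ is a scalar functional. We require the following for some $\epsilon_*>0$.

- **(E1)** For each $z$ there is a compact $K_z\subset U$ such that $h_z$ is holomorphic on the ball $\sup_{K_z}|\nu|<\epsilon_*$, with respect to that norm. For all $l$,
$$\int\sup_{\|\nu\|<\epsilon_*}|h_z[\nu]|\,(1+|\sigma_z|)^l\,dz<\infty.$$
- **(E2)** Let $f,g\in H^\infty(U)$ with $\inf|f|>0$ and $\|g\|<\epsilon_*$, and let $\nu=\gamma f$. Then, as $\gamma\to0$,
$$X[\nu,g]=e^{\langle\eta_\nu,ixu+g\rangle}\int h_z[\nu]\,e^{\langle\sigma_z,g\rangle}\,dz+O(\gamma^{m+1}).$$

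One further condition is used only in part (c) below.

- **(E3)** $h_z[\nu]$ is a holomorphic multiple of $\prod\nu(z_j)^2$, the product running over the negative points of $\sigma_z$.

**Theorem 1.** Let $m\ge0$.

(a) The limit $\rho^{(m)}(\beta)=\lim_L\rho_L^{(m)}(\beta)$ exists for every $\beta\in\mathbb C$. It is a polynomial in $\beta$ of degree at most $m$.

(b) For every expansion of order $m$ and all sufficiently large $|\beta|$,
$$\rho^{(m)}(\beta)=e^{-ixu(q)}\,\partial_\gamma^m\Big|_{\gamma=0}\int h_z[\nu]\,\mathcal G(\sigma_z;\gamma,\nu)\Big|_{\nu=\gamma(F_{\sigma_z}+i\beta Z)}\,dz.\tag{4}$$

(c) Under (E3), each integrand continues holomorphically to $\beta=0$. Formula (4) then holds at $\beta=0$, with an absolutely convergent integral.

### 2.4 The Natte series

As in [K], fix $t/x$ and assume that $u'$ has a unique real zero $\lambda_0$, with $u''(\lambda_0)<0$, $\lambda_0>-q$ and $\lambda_0\ne q$. Let $v_F=\varepsilon'(q)/p'(q)$ and $\nu_\pm=\nu(\pm q)$. Put
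$$x_\pm=2qp'(q)(x\mp v_Ft+i0),\qquad \varkappa(\lambda)=\exp\Big(-\int_{-q}^q\frac{\nu(\lambda)-\nu(\mu)}{\lambda-\mu}d\mu\Big).$$
With $G$ the Barnes function and $\mathbf\Gamma$ Euler's function, define
$$B[\nu]=\frac{\varkappa(-q)^{\nu_-}}{\varkappa(q)^{\nu_+}}\,
\frac{G^2(1+\nu_+)G^2(1-\nu_-)\,e^{i\pi(\nu_+^2-\nu_-^2)/2}}{(2\pi)^{\nu_+-\nu_-}\,x_+^{\nu_+^2}\,x_-^{\nu_-^2}}
\exp\Big(\iint_{[-q,q]^2}\frac{\nu'(\lambda)\nu(\mu)-\nu'(\mu)\nu(\lambda)}{2(\lambda-\mu)}\Big),$$
$$A_{\pm q}[\nu]=\frac{-2q\,b(-\nu_\pm)\,\mathbf\Gamma(1\pm\nu_\pm)\,e^{ixu(\pm q)}}{\varkappa(\pm q)^2\,\mathbf\Gamma(\mp\nu_\pm)\,x_\pm^{1\pm2\nu_\pm}},\qquad
A_{\lambda_0}[\nu]=\frac{\mathbf 1_{\lambda_0>q}\,e^{ixu(\lambda_0)-i\pi/4}}{\varkappa(\lambda_0)^2\sqrt{-2\pi xu''(\lambda_0)}}\Big(\frac{\lambda_0-q}{\lambda_0+q}\Big)^{2\nu(\lambda_0)}.$$

**The free Natte series** ([K2, Theorem 2.2 and Proposition 7.2], in the form recalled in [K, §B.5]). For $x$ large and $\nu,g$ small,
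$$X[\nu,g]=e^{\langle\eta_\nu,ixu+g\rangle}B[\nu]\Big\{\sum_{a\in\{\lambda_0,\pm q\}}A_a[\nu]e^{g(a)}+\sum_{n\ge1}\sum_{\vec k,\epsilon}\int_{\mathcal C_\epsilon}H^{(\epsilon)}_{n;x}(z)[\nu]\,e^{\langle\sigma_z,g\rangle}\frac{d^nz}{(2\pi i)^n}\Big\}.$$
The inner sum runs over the finite sets $\vec k\in\mathcal K_n$, $\epsilon\in\mathcal E_n(\vec k)$ of [K]. Here $\epsilon\in\{0,\pm1\}^n$, $\sum\epsilon_j=1$, $\sigma_z=\sum\epsilon_j\delta_{z_j}$, and $\mathcal C_\epsilon\subset U'^n$. The series converges uniformly, and its integrands have three properties.

1. They are regular functionals of $\nu$, hence holomorphic as in (E1). They decay exponentially along $\mathcal C_\epsilon$, uniformly for small $\nu$.
2. For each $m$ there is a finite $n_m$ such that $H^{(\epsilon)}_{n;x}[\gamma f]=O(\gamma^{m+1})$ for $n>n_m$.
3. They contain the factor $(e^{-2\pi i\nu(z_j)}-1)^2$ for every $j$ with $\epsilon_j=-1$.

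Thus the three explicit terms and the terms with $n\le n_m$ form an expansion satisfying (E1)–(E3). Theorem 1 gives the following at once.

**Corollary 2** ([K, Theorem 4.1]). The thermodynamic limit $\rho^{(m)}_{\mathrm{eff}}(x,t)$ exists, and for $x$ large
$$\begin{aligned}\rho^{(m)}_{\mathrm{eff}}=e^{-ixu(q)}\,\partial_\gamma^m\Big|_{\gamma=0}\Big\{&\sum_{a\in\{\lambda_0,\pm q\}}(BA_a)[\gamma F_{\delta_a}]\;\mathcal G(\delta_a;\gamma,\gamma F_{\delta_a})\\
&+\sum_{n=1}^{n_m}\sum_{\vec k,\epsilon}\int_{\mathcal C_\epsilon}\big(BH^{(\epsilon)}_{n;x}(z)\big)[\gamma F_{\sigma_z}]\;\mathcal G(\sigma_z;\gamma,\gamma F_{\sigma_z})\frac{d^nz}{(2\pi i)^n}\Big\}.\end{aligned}$$
Every summand is well defined by continuation to $\beta=0$.

In the notation of [K], the functions $F_{\delta_{\lambda_0}},F_{\delta_{-q}},F_{\delta_q},F_{\sigma_z}$ are $F_q^{\lambda_0},F_q^{-q},F_\emptyset^\emptyset,F^{z_+}_{z_-}$. Our contours are those of [K] with the cutoff $w$ sent to infinity.

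**Two corrections.** Neither affects Theorem 1.

- In [K], property 2 is printed with $n_m=m$, and Theorem 4.1 inherits that value. I quote only finiteness, because $n_0=0$ is impossible. Indeed, at $\gamma=0$ only the states containing $\mu_1,\dots,\mu_N$ contribute, and
$$\rho^{(0)}_{\mathrm{eff}}=\Xi_\infty^{-2}e^{-ixu(q)}\int_{|y|>q}e^{ixu(y)}\frac{dy}{2\pi}.$$
This is not exactly the sum of its three leading terms. The cutoff must be read as that of the free series, which is how [K] obtains it.
- In [K], the factor in property 3 is printed at $\epsilon_j=+1$. It belongs to the holes: it accompanies $e^{-g}$ in [K2, Theorem 2.1], and [K] needs it at the holes to apply Proposition A.1. Even without property 3, parts (a) and (b) give Corollary 2, with the sum of integrals continued in $\beta$ as a whole.

## 3. Conventions and elementary facts

The function $\zeta(z)=\tanh(\pi z/8\delta)$ maps $U$ conformally onto the unit disc. Fix $r<1$ such that $\Omega=\{|\zeta|<r\}$ contains $\Gamma_0$.

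Fix $\varrho>2\sup_z\|F_{\sigma_z}\|$; for part (a), any $\varrho>0$ will do. Fix $\beta$ with
$$|\beta|\ge\beta_0:=(\varrho+1)/\inf|Z|,$$
and put $f_0=i\beta Z$. Let $\mathbb B_U$ and $\mathbb B_\Omega$ be the balls of radius $\varrho$ about $f_0$ in $H^\infty(U)$ and $H^\infty(\Omega)$. Their elements satisfy $|f|\ge1$.

Choose $\gamma_0$ so that $|\gamma f|<\min(\epsilon_*,\frac12)$ on these balls when $|\gamma|\le2\gamma_0$. Then $\gamma\, b(\pm\gamma f)$ is bounded and holomorphic in $\gamma$, including at $\gamma=0$. We write
$$[\gamma^m]\Phi=\oint_{|\gamma|=\gamma_0}\frac{\Phi\,d\gamma}{2\pi i\,\gamma^{m+1}}.$$
Constants may depend on $m,\beta,x,t$, but never on $L$.

**A bound on $S$.** Let $\nu=\gamma f$ with $f\in\mathbb B_U$. For charges with boundedly many points, all in $U'$, and with $\mathfrak n$ of bounded variation,
$$|\Delta_\pm|\le C,\qquad |S(\tau)|\le C(1+|\tau|)^C.\tag{5}$$
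To see this, take for $\Gamma$ the boundary of the $\delta/2$-neighbourhood of $[-q,q]$ and the negative points. Its length is bounded and $R_\pm$ is bounded on it, so Hadamard's inequality bounds $\Delta_\pm$. For $W$, use $\frac34\le|v(z)|\le1+|z|^2/c^2$ and the boundedness of the derivatives of $\ln v$.

If the negative points lie within $\delta/4$ of $[-q,q]$, we may take $\Gamma=\Gamma_0$. Then $f\in\mathbb B_\Omega$ suffices.

**Riemann sums.** Suppose $\sup_\Omega|\nu|<\frac12$ and $L$ is large. By the implicit function theorem $\lambda_k$ is holomorphic in $\nu$, and
$$\mu_k-\lambda_k=\nu(\mu_k)(\mu_{k+1}-\mu_k)+O(L^{-2}),\qquad \mu_{k+1}-\mu_k=\frac{2\pi}{Lp'(\mu_k)}+O(L^{-2}).$$
The charge $\eta_L=\tau_Y-\sigma_Y=\delta_{\mu_{N+1}}-\delta_q+\sum_k(\delta_{\mu_k}-\delta_{\lambda_k})$ does not depend on $Y$. Riemann sums give, uniformly in $\nu$,
$$|\langle\eta_L-\eta_\nu,g\rangle|=o(1)\sup_\Omega|g|,\qquad \Xi_\lambda\to\Xi_\infty,\qquad \Xi(Y)\to\Xi_\infty.\tag{6}$$
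The last limit is uniform over all $Y\subset U'$ that differ from $\{\mu_k\}_1^N$ or $\{\lambda_k\}_1^N$ in boundedly many points, since the exceptional atoms have mass $O(1/L)$.

Also, $\Xi(Y)\ne0$ for every state when $L$ is large. Each row sum of the positive matrix $K(y-y')/Lp'(y')$ is, up to $O(1/L)$, an integral of $K/2\pi$ over a set of bounded measure, and so is less than $1$.

**The summands are polynomials.** Let $\mathcal H=\{1\le k\le N:\mu_k\notin Y\}$. The quantity $\nu(\lambda_k)=L(\xi(\mu_k)-\xi(\lambda_k))$ is $\mu_k-\lambda_k$ times a non-vanishing holomorphic factor. Hence
$$\widehat D=\prod_{k\in\mathcal H}\nu(\lambda_k)^2\times(\text{holomorphic in }\nu).\tag{7}$$
For the same reason, the $k$-th mass in (3) is holomorphic if $k\notin\mathcal H$. If $k\in\mathcal H$, it is a holomorphic function divided by $\nu(\lambda_k)$. So $\widehat D\widehat G$ is jointly holomorphic in $(\gamma,\nu)$ near $(0,0)$. Therefore
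$$P_Y(f)=e^{ix\langle\sigma_Y,u\rangle}\,\frac1{m!}\partial_\gamma^m\Big|_{\gamma=0}\big(\widehat D\widehat G\big)\big|_{\nu=\gamma f}$$
is a continuous polynomial of degree at most $m$ on $H^\infty(\Omega)$, and
$$\rho_L^{(m)}(\beta)=m!\,e^{-ixu(q)}\sum_YP_Y(i\beta Z+F_{\sigma_Y}).\tag{8}$$

## 4. The thermodynamic limit with a frozen shift

In this section $\nu=\gamma f$, where $f\in\mathbb B_\Omega$ does not depend on the state and $0<|\gamma|\le\gamma_0$. Define the complex measure
$$dM=\frac{dy}{2\pi}\Big|_{\mathcal C_E}-b(-\nu(y))\frac{dy}{2\pi}\Big|_{\Gamma_0}.$$

**Lemma 3.** There are compactly supported measures $M_L$ on $U'$, at distance at least $\delta/2$ from $[-q,q]$, such that $M_L-M$ does not depend on $\nu$ and
$$\int|e^{ixu}|\,d|M_L-M|\to0.\tag{9}$$
For every symmetric holomorphic function $\Phi$ on $U^{N+1}$,
$$\sum_Y\widehat D\,\Phi(Y)=\sum_{I\subset\{1,\dots,N\}}\frac{\prod_{k\in I}\kappa_k}{(|I|+1)!}\int\Pi(y;\lambda_I)^2\,\Phi(y,\lambda_{I^c})\,dM_L^{\otimes(|I|+1)}(y).\tag{10}$$

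*Proof.* Let $\mathcal R=[a_-,a_+]+i[-\delta,\delta]$ contain exactly the points $\mu_a$ with $|a|<w_L$, where $L\xi(a_\pm)\in\mathbb Z+\frac12$. Then $\pm a_\pm\asymp L^{1/4}$. Start with
$$dM_L=b(L\xi(y))\frac{dy}{2\pi}\Big|_{\partial\mathcal R}-b(-\nu(y))\frac{dy}{2\pi}\Big|_{\Gamma_0}.$$
The function $b(L\xi)$ has residue $1/(iLp'(\mu_a))$ at $\mu_a$ and no other poles. The difference $b(L\xi)-b(-\nu)$ vanishes at $\lambda_k$. Its derivative there is $i/\kappa_k$, because $b'(s)=2\pi i/(4\sin^2\pi s)$. So for $\chi$ holomorphic on $U$, the residue theorem gives
$$\sum_{|a|<w_L}\frac{(\varphi_j\varphi_k\chi)(\mu_a)}{Lp'(\mu_a)}=\int\varphi_j\varphi_k\chi\,dM_L+\mathbf 1_{j=k\ge1}\frac{\chi(\lambda_k)}{\kappa_k}.\tag{11}$$

Next we modify $M_L$ without changing (11). Since $Z$ is bounded and $\inf\Re Z>0$, the function $L\xi$ maps each vertical side of $\mathcal R$ into a fixed vertical double cone with vertex at a half-integer. Hence, for some $c_0>0$,
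$$b(L\xi(y))=-\mathbf 1_{\Im y>0}+O(e^{-c_0L|\Im y|})\qquad\text{on }\partial\mathcal R.$$
By (1) and $|a_\pm|=o(L)$, the error term contributes $O(1/L)$ to (9).

The main term is integration from $a_-$ to $a_+$ above the real axis. Deform this path into three pieces: the segment $[a_-,a_-+i\delta]$, a part of $\mathcal C_E$, and the segment $[a_+-i\delta,a_+]$. No $\lambda_k$ is crossed. By (1), the two segments contribute $O(L^{-1/4})$ to (9), and the omitted tails of $\mathcal C_E$ contribute $o(1)$. This proves (9).

By symmetry, the left side of (10) equals
$$\prod_k\kappa_k\sum_{\pi}\operatorname{sgn}\pi\sum_{y_0,\dots,y_N}\Phi(y)\prod_{a=0}^N\frac{\varphi_a(y_a)\varphi_{\pi(a)}(y_a)}{Lp'(y_a)}.$$
Here $\pi$ permutes $\{0,\dots,N\}$, and the $y_a$ run independently over the allowed lattice points. Apply (11) in each variable, and let $I$ be the set of $a\ge1$ for which the integral term is chosen.

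For every other $a\ge1$ we get $\pi(a)=a$, $y_a=\lambda_a$, and a factor cancelling $\kappa_a$. Summing over the permutations of $I\cup\{0\}$ and symmetrising the remaining variables gives (10). ∎

On configurations $\tau=\sum_{a=0}^n\delta_{y_a}-\sum_{k=1}^n\delta_{\lambda_k}$ with $\lambda_k\in[-q,q]$, define
$$d\mathsf m_n=\frac{\Pi(y;\lambda)^2}{n!\,(n+1)!}\prod_{k=1}^n\frac2\pi\sin^2(\pi\nu(\lambda_k))\,d\lambda_k\prod_{a=0}^ndM(y_a),$$
$$\mathcal F[\Phi]=[\gamma^m]\sum_{n=0}^{m+1}\int e^{ix\langle\tau-\eta_\nu,u\rangle}\,\Phi(\gamma,\tau)\,d\mathsf m_n.$$

**Proposition 4.** Let $\Psi(\sigma)=\prod_{j=1}^l\langle\sigma,g_j\rangle$ with $g_j\in H^\infty(U)$, and put
$$T_L^\Psi(f)=\sum_YP_Y(f)\Psi(\sigma_Y).$$
For $L\ge L_0$, with $L_0$ independent of $\Psi$, we have $|T_L^\Psi|\le C_l\prod\|g_j\|$ on $\mathbb B_\Omega$. Moreover,
$$T_L^\Psi(f)\longrightarrow T^\Psi(f):=\Xi_\infty^{-2}\,\mathcal F\big[S(\tau)\Psi(\tau-\eta_\nu)\big].$$

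*Proof.* We apply $[\gamma^m]$ to (10), with
$$\Phi(Y)=e^{ix\langle\tau_Y-\eta_L,u\rangle}\,\Psi(\tau_Y-\eta_L)\,\frac{S(\tau_Y)}{\Xi(Y)\,\Xi_\lambda}.$$
By (2) with $\Gamma=\Gamma_0$, every factor except $1/\Xi(Y)$ is holomorphic for $Y\in U^{N+1}$ and $|\gamma|\le\gamma_0$. For the moment, replace that factor by a polynomial in $\Xi(Y)$.

By (7), only states with $|\mathcal H|\le m/2$ contribute on the left. On the right, $\kappa_k=O(\gamma^2)$ and $M_L=O(1/\gamma)$. The term $I$ is thus $O(\gamma^{|I|-1})$, and only $|I|\le m+1$ contributes.

For large $L$, (6) gives $|\Xi-\Xi_\infty|\le|\Xi_\infty|/2$ on all the remaining configurations. We may therefore let the polynomial tend to $1/\Xi$ uniformly on this disc. So $T_L^\Psi(f)$ is $[\gamma^m]$ of the right side of (10), restricted to $|I|\le m+1$.

At $Y=(y,\lambda_{I^c})$ the points $\lambda_{I^c}$ cancel, leaving
$$\tau_Y=\sum_a\delta_{y_a}-\sum_{k\in I}\delta_{\lambda_k}.$$
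With $\tilde v(z)=z^2/v(z)$, and with $j,k$ running over $I$,
$$\Pi^2\,W=\frac{\prod_{a<a'}\tilde v(y_a-y_{a'})\prod_{j<k}\tilde v(\lambda_j-\lambda_k)}{\prod_{a,k}\tilde v(y_a-\lambda_k)}.$$
This is bounded, because $\tilde v$ is bounded, $1/\tilde v(z)=z^{-2}+c^{-2}$, and $|y_a-\lambda_k|\ge\delta/4$.

By (5) and (6), the integrand is therefore at most $C_l\prod_j\|g_j\|\prod_a|e^{ixu(y_a)}|$. Since $\sum_k|\kappa_k|\le C$, the asserted bound follows from (9). For the same reason, replacing $M_L$ by $M$ costs $o(1)$.

Since $\Pi$ vanishes when two $\lambda$'s coincide, we may write $\sum_{|I|=n}=\frac1{n!}\sum_{k_1,\dots,k_n}$. These are Riemann sums, because
$$\kappa_k=\tfrac2\pi\sin^2(\pi\nu(\mu_k))\,(\mu_{k+1}-\mu_k)+O(L^{-2}).$$
Now (6) and dominated convergence in $(y,\gamma)$ give the limit. ∎

## 5. From exponentials to the interaction factor

Fix an expansion of order $m$, and put
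$$Q_z(f)=[\gamma^m]\,h_z[\gamma f]\,\mathcal G(\sigma_z;\gamma,\gamma f).$$
By (E1) and (5), $Q_z$ is holomorphic on $\mathbb B_U$ and
$$\int\sup_{\mathbb B_U}|Q_z|\,dz<\infty.\tag{12}$$

**Proposition 5.** For $f\in\mathbb B_U$, we have $T^\Psi(f)=\int Q_z(f)\,\Psi(\sigma_z)\,dz$.

*Proof.* Let $\nu=\gamma f$ and
$$\mathcal N[\Phi]=[\gamma^m]\int h_z[\nu]\,\Phi(\gamma,\sigma_z+\eta_\nu)\,dz.$$
We must show that $\mathcal F$ and $\mathcal N$ agree on $S(\tau)\Psi(\tau-\eta_\nu)$. Both are integrals over pairs $(\gamma,\tau)$ against finite measures, for which every power of $|\tau|$ is integrable. On the set of pairs that occur, $|\langle\tau,g\rangle|\le C\|g\|$.

*They agree on exponentials.* Cauchy's formula gives
$$\mathcal O(\lambda)=i\int\frac{E\,dM}{y-\lambda},\qquad \int_{\mathcal C_E}\frac{E\,dy}{2\pi}=\int E\,dM.$$
The Fredholm series of $X$, followed by Andréief's identity, therefore reads
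$$X[\nu,g]=\sum_{n\ge0}\frac1{n!}\int\det_{0\le j,k\le n}\Big[\int\varphi_j\varphi_kE\,dM\Big]\prod_{k=1}^n\frac{2\sin^2\pi\nu(\lambda_k)}{\pi E(\lambda_k)}d\lambda_k=\sum_{n\ge0}\int e^{\langle\tau,ixu+g\rangle}d\mathsf m_n.$$
The series converges locally uniformly for $\gamma\ne0$, and its $n$-th term is $O(\gamma^{n-1})$. So (E2) says that $\mathcal F=\mathcal N$ on $\gamma^je^{\langle\tau,g\rangle}$, for all $j\ge0$ and small $g$.

Differentiating at $g=0$ gives $\mathcal F=\mathcal N$ on all polynomials in $\gamma$ and the functions $\langle\tau,g\rangle$, $g\in H^\infty(U)$. Hence they agree on the uniform closure $\mathfrak A$ of these polynomials, which is a Banach algebra.

*Approximation of $S$.* For $r<s<1$ let $\psi_s(z)=\zeta^{-1}(s\zeta(z))$. Define the charge $\tau_s$ by $\langle\tau_s,g\rangle=\langle\tau,g\circ\psi_s\rangle$. We claim that $S(\tau_s)\in\mathfrak A$.

The function $\ln v(\psi_s(z)-\psi_s(z'))$ is an absolutely convergent power series in $\zeta(z),\zeta(z')$ on the closed bidisc. So $W(\tau_s)\in\mathfrak A$.

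For $\Delta_\pm$, use the single loop $\Gamma=\{|\zeta|=(1+s)/2\}$ for all $\tau$. For $\omega\in\Gamma$, the function
$$z\mapsto\frac{\omega-\psi_s(z)}{\omega-\psi_s(z)\pm ic}$$
has a logarithm $g_\omega\in H^\infty(U)$. Hence $R_\pm(\omega)=e^{\langle\tau,g_\omega\rangle}$ lies in $\mathfrak A$ and depends continuously on $\omega$. The same holds for $\gamma\,b(\mp\gamma f(\omega))$. The series for $\operatorname{Det}$ converges uniformly, so $\Delta_\pm(\tau_s)\in\mathfrak A$. This proves the claim.

It follows that $\mathcal F=\mathcal N$ on $S(\tau_s)\Psi(\tau-\eta_\nu)$.

*The limit $s\to1$.* The harmonic function $\Im\psi_s$ vanishes on $\mathbb R$ and is bounded by $2\delta$. The maximum principle gives $|\Im\psi_s(z)|\le|\Im z|$. The interior gradient estimate gives $|\psi_s'|\le C$ on $U'$.

So (5) applies to $\tau_s$ and gives $|S(\tau_s)|\le C(1+|\tau|)^C$, uniformly in $s$. Since $S(\tau_s)\to S(\tau)$ pointwise, dominated convergence finishes the proof. ∎

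## 6. Proof of Theorem 1

Expand in powers of $\zeta$:
$$-\tfrac12Z(\lambda)-\phi(\lambda,z)=\sum_{j\ge0}g_j(z)\,\zeta(\lambda)^j.$$
Cauchy's inequality gives $\sup_j\|g_j\|<\infty$. For a point charge of total charge $1$, we get $F_\sigma=\sum_j\langle\sigma,g_j\rangle\zeta^j$, with convergence in $H^\infty(\Omega)$.

For $J=(j_1,\dots,j_l)$ put $|J|=\sum_ij_i$ and $\Psi_J(\sigma)=\prod_i\langle\sigma,g_{j_i}\rangle$. Let $\partial_J$ denote the derivative at $f_0$ in the directions $\zeta^{j_1},\dots,\zeta^{j_l}$. Write $D^lP[F]$ for the $l$-th derivative of $P$ at $f_0$ in the direction $F$. By multilinearity,
$$\sum_YD^lP_Y[F_{\sigma_Y}]=\sum_{J\in\mathbb N^l}\partial_JT_L^{\Psi_J}.$$

**(a)** We have $\sup_\Omega|\zeta^j|=r^j$. So Proposition 4 and Cauchy's formula give
$$|\partial_JT_L^{\Psi_J}|\le C_l\,r^{|J|},\qquad \partial_JT_L^{\Psi_J}\to\partial_JT^{\Psi_J}.$$
By dominated convergence,
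$$\lim_L\sum_YD^lP_Y[F_{\sigma_Y}]=\sum_J\partial_JT^{\Psi_J}.\tag{13}$$
Taylor's formula for the polynomial $P_Y$ has only the terms $l\le m$. Hence (8) converges for every $|\beta|\ge\beta_0$. Each $\rho_L^{(m)}$ is a polynomial in $\beta$ of degree at most $m$. Interpolation therefore gives convergence, for all $\beta$, to such a polynomial.

**(b)** Multiply the $J$-th term on the right of (13) by $s^{|J|}$, with $s<1$. The series $\sum_js^j\langle\sigma,g_j\rangle\zeta^j=F_\sigma\circ\psi_s$ converges in $H^\infty(U)$. So Proposition 5 and (12) give
$$\sum_Js^{|J|}\,\partial_JT^{\Psi_J}=\int D^lQ_z[F_{\sigma_z}\circ\psi_s]\,dz.$$
Since $\|F_{\sigma_z}\circ\psi_s\|\le\varrho/2$, Cauchy's inequality bounds the integrand by $l!\,2^{-l}\sup_{\mathbb B_U}|Q_z|$.

By (E1) and (2), $D^lQ_z$ is continuous for the supremum norm on a compact subset of $U$. We may thus let $s\to1$, and the limit (13) equals $\int D^lQ_z[F_{\sigma_z}]\,dz$.

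This holds for every $l\ge0$. Divide by $l!$ and sum over $l$, using the same bound:
$$\lim_L\sum_YP_Y(f_0+F_{\sigma_Y})=\int Q_z(f_0+F_{\sigma_z})\,dz.$$
In view of (8), this is (4).

**(c)** Let $\tau=\sigma+\eta_\nu$. Suppose first that the negative points $z_j$ of $\sigma$ are distinct and lie off $[-q,q]$. On that interval, Plemelj's formula gives
$$R_\pm(\omega+i0)=e^{2\pi i\nu(\omega)}R_\pm(\omega-i0).$$
Near the endpoints, $R_\pm=O(|\omega^2-q^2|^{-1/2})$.

Shrink $\Gamma$ onto the interval and the points $z_j$. The jump cancels the denominator of $b(\mp\nu)$, leaving
$$\Delta_\pm=\operatorname{Det}\Big(-\frac\gamma{2\pi}R_\pm(\omega\pm i0)\,d\omega\big|_{[-q,q]}\mp i\gamma\sum_jb(\mp\nu(z_j))\,(\operatorname{Res}_{z_j}R_\pm)\,\delta_{z_j}\Big).$$
Since $\operatorname{Det}$ is affine in each atom, $\prod_j\nu(z_j)^2\,S(\sigma+\eta_\nu)$ extends holomorphically to all $\nu$ with $\|\nu\|<\frac12$.

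In particular, for $\nu=\gamma(F_\sigma+i\beta Z)$ and $|\gamma|\le\gamma_0$, this product extends holomorphically from the circle $|\beta|=\beta_0$ to the disc it bounds. For general $\sigma$, perturb the negative points. The perturbed products converge uniformly on the circle by (2), hence on the disc by the maximum principle.

By (E3), each integrand in (4) is therefore holomorphic in the disc. Its value at $\beta=0$ is its mean over the circle, where (E1) and (5) give an integrable majorant. The left side of (4) is a polynomial in $\beta$. Averaging (4) over $|\beta|=\beta_0$ thus gives (4) at $\beta=0$. ∎
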